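\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\sse}{\subseteq}
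\newcommand{\sm}{\setminus}
\newcommand{\D}{\,\mathrm{d}}

\title[Spectrality of Random Convolutions]{Spectrality of Random Convolutions on the Line and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the infinite convolution generated by a sequence of Hadamard triples. On the line, we give an arithmetic condition which is necessary and sufficient for $\mu$ to be spectral, provided that the digit sets have bounded cardinality and the rescaled digits are bounded. This decides the spectrality of every random convolution $\mu_{\omega,\{n_k\}}$ generated by finitely many triples. In $\R^d$, we prove that random convolutions of finitely many triples with a common contracting norm are almost surely spectral under every shift-invariant measure, and we prove the conjecture of Dutkay and Lai on common spectra. The main tool is a criterion which replaces equi-positivity by the singularity of the tails of $\mu$ with respect to their integer translates. It also shows that $\mu$ is spectral whenever $B_n\sse\{0,1,\dots,N_n-1\}$ for all $n$, including the case left open by An, Fu and Lai.
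\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$, and then $\Lambda$ is a \emph{spectrum} of $\mu$. The subject began with Fuglede's work \cite{Fuglede} on Lebesgue measure and translational tiles. Jorgensen and Pedersen \cite{JP} found the first singular continuous example, the one-fourth Cantor measure.

Most later examples are built from Hadamard triples. For a finite set $A$, let $\delta_A$ be the uniform probability measure on $A$. Given an expanding integer matrix $R$ and finite sets $B,L\sse\Z^d$ with $\#B\ge2$, we say that $(R,B,L)$ is a \emph{Hadamard triple} if $L$ is a spectrum of $\delta_{R^{-1}B}$. When $d=1$ we write $N$ for $R$. A sequence of Hadamard triples $(R_n,B_n,L_n)$ generates the infinite convolution
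\begin{equation}\label{eq:mu}
\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\delta_{(R_3R_2R_1)^{-1}B_3}*\cdots,
\end{equation}
whenever the weak limit exists. The following problem goes back to Strichartz \cite{Strichartz}.

\begin{question}
For which sequences of Hadamard triples is the measure \eqref{eq:mu} spectral?
\end{question}

Constant sequences always give spectral measures, by {\L}aba and Wang \cite{LabaWang} for $d=1$ and by Dutkay, Haussermann and Lai \cite{DHL} in general. The next case is that of finitely many triples $\{(R_j,B_j,L_j):1\le j\le m\}$. For $\omega\in\Omega=\{1,\dots,m\}^\N$ and positive integers $n_k$, the \emph{random convolution} $\mu_{\omega,\{n_k\}}$ is the measure generated by the pairs $(R_{\omega_k}^{n_k},B_{\omega_k})$, $k\ge1$. We write $\mu_\omega$ if all $n_k=1$.

On the line, Li, Miao and Wang \cite{LMW1} proved that every $\mu_{\omega,\{n_k\}}$ is spectral if $\gcd(B_j-B_j)=1$ for all $j$; see also Lu, Dong and Zhang \cite{LDZ}. Without this assumption, spectrality holds for almost every $\omega$ under a Bernoulli measure \cite{LMW2}, but it may fail for particular $\omega$ \cite[Example 1.8]{DL17}. The exceptional $\omega$ were determined in \cite{LMW2} for one family of two triples. Liu, Lu and Zhou \cite{LLZ} treated all sequences with
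\begin{equation}\label{eq:bounded}
\sup_n\#B_n<\infty\qquad\text{and}\qquad\sup_n\max_{b\in B_n}|b/N_n|<\infty .
\end{equation}
They proved that $\mu$ is spectral if it is singular, or if the differences of digits in every tail of the sequence have greatest common divisor $1$. Spectral eigenvalues of random convolutions were studied recently in \cite{MZ,WY}.

Our first theorem answers the Question completely under \eqref{eq:bounded}. For an integer $h\ge1$, we call $(N,B)$ \emph{$h$-regular} if $\#B=|N|$ and $B-B\sse h\Z$.

\begin{theorem}\label{thm:line}
Let $\{(N_n,B_n,L_n):n\ge1\}$ be Hadamard triples in $\R$ satisfying \eqref{eq:bounded}. Then $\mu$ fails to be spectral if and only if there are integers $p\ge1$ and $h\ge2$ such that
\begin{itemize}
\item[(i)] $(N_n,B_n)$ is $h$-regular for all $n>p$;
\item[(ii)] $h\nmid N_{k+1}\cdots N_p\gcd(B_k-B_k)$ for some $1\le k\le p$.
\end{itemize}
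\end{theorem}

\begin{remark}
The spectral half of Theorem \ref{thm:line} can be deduced from \cite[Theorem 2.1]{LLZ} by rescaling; we give a different, short proof. The new half is that all the remaining measures are non-spectral. For these measures, \cite[Theorem 2.3]{LLZ} compares equi-positivity with tiling, with a converse under a uniqueness assumption on the tiling.
\end{remark}

The sequences defining $\mu_{\omega,\{n_k\}}$ satisfy \eqref{eq:bounded}, so we obtain the sharp form of the main theorem of \cite{LMW1}.

\begin{corollary}\label{cor:line}
Let $\{(N_j,B_j,L_j):1\le j\le m\}$ be Hadamard triples in $\R$, and let $I$ be the set of symbols occurring infinitely often in $\omega$. If $n_k\ge2$ infinitely often, or if $\#B_j<|N_j|$ for some $j\in I$, then $\mu_{\omega,\{n_k\}}$ is spectral. Otherwise, take $p\ge1$ with $n_k=1$ and $\omega_k\in I$ for all $k>p$. Then $\mu_{\omega,\{n_k\}}$ is spectral if and only if
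$$\gcd\Big(\bigcup_{j\in I}(B_j-B_j)\Big)\ \Big|\ N_{\omega_{k+1}}^{n_{k+1}}\cdots N_{\omega_p}^{n_p}\gcd(B_{\omega_k}-B_{\omega_k})\qquad\text{for all }1\le k\le p.$$
\end{corollary}

Less is known in higher dimensions; see \cite{Strichartz,DL17,LiWang} for sufficient conditions. Dutkay and Lai \cite{DL17} considered triples which share $R$ and $L$. They found a common spectrum for almost all $\mu_\omega$ when $d=1$ or the $B_j$ are complete residue systems, and conjectured that one always exists. Our second theorem makes no assumption on the digit sets.

\begin{theorem}\label{thm:space}
Let $\{(R_j,B_j,L_j):1\le j\le m\}$ be Hadamard triples in $\R^d$.
\begin{itemize}
\item[(i)] Suppose that all $R_j^{-1}$ are strict contractions for one norm. Then, for every shift-invariant probability measure $\PP$ on $\Omega$, the measure $\mu_\omega$ is spectral for $\PP$-a.e.\ $\omega$.
\item[(ii)] Suppose that $R_j=R$ and $L_j=L$ for all $j$. Then, for every Bernoulli measure $\PP$ on $\Omega$, there is a set $\Lambda\sse\Q^d$ which is a spectrum of $\mu_\omega$ for $\PP$-a.e.\ $\omega$.
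\end{itemize}
\end{theorem}

\begin{remark}
In view of \cite[Theorem 1.4]{DL17}, part (ii) proves \cite[Conjecture 1.7]{DL17}. The case $m=1$ is the theorem of \cite{DHL}, which our proof does not use. Both parts follow from Theorem \ref{thm:stationary}, where infinitely many triples are allowed.
\end{remark}

The proofs rest on a criterion in terms of the rescaled tails
$$\nu_{>n}=\delta_{R_{n+1}^{-1}B_{n+1}}*\delta_{(R_{n+2}R_{n+1})^{-1}B_{n+2}}*\cdots,\qquad n\ge0 .$$
The equi-positivity method \cite{DHL,AFL,LMW1} asks for lower bounds on $\wh\nu_{>n}$ in every coset of $\Z^d$. We use only a lower bound near the origin, and obtain the rest by averaging over translates of the sets $L_n$.

\begin{theorem}\label{thm:criterion}
Let $\{(R_n,B_n,L_n):n\ge1\}$ be Hadamard triples in $\R^d$ for which $\mu$ exists. Suppose that, along some subsequence, $(R_n\cdots R_1)^{-1}\to0$ and $\{\nu_{>n}\}$ is tight. Then the following are equivalent:
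\begin{itemize}
\item[(i)] $\nu_{>n}$ has a spectrum in $\Z^d$ for every $n\ge0$;
\item[(ii)] $\nu_{>n}\perp\nu_{>n}*\delta_k$ for every $n\ge0$ and every $k\in\Z^d\sm\{0\}$.
\end{itemize}
\end{theorem}

If $B_n\sse\{0,\dots,N_n-1\}$, then every $\nu_{>n}$ is carried by $(0,1]$, and (ii) holds.

\begin{corollary}\label{cor:AFL}
Let $\{(N_n,B_n,L_n):n\ge1\}$ be Hadamard triples with $N_n\ge2$ and $B_n\sse\{0,1,\dots,N_n-1\}$. Then $\mu$ has a spectrum in $\Z$.
\end{corollary}

An, Fu and Lai \cite{AFL} proved this outside an extreme case, in which $\nu_{>n}\to\frac12(\delta_0+\delta_1)$ and $\#B_n\to\infty$. They left that case open, and showed that equi-positivity can fail there.

We do not obtain a classification when $\#B_n$ is unbounded, or for every $\omega$ when $d\ge2$. Two examples show that the answer must be different in these settings.

\begin{example}\label{ex:singular}
For $n\ge2$, let $N_n=2^{n+2}$, $L_n=\{0,2,\dots,N_n-2\}$ and
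$$B_n=\{b\in3\Z:\ 0\le b<3N_n,\ \ b\bmod N_n\in[0,N_n/2)\}.$$
There is $k\ge1$ such that, with $(N_1,B_1,L_1)=(2k,\{0,k\},\{0,1\})$, the measure $\mu$ is singular and not spectral; see Section \ref{sec:line}. Thus the bound on $\#B_n$ in Theorem \ref{thm:line} cannot be dropped.
\end{example}

\begin{example}
Let $R=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ and $B=\{0,3\}\times\{0,1\}$, the example of Lagarias and Wang (see \cite{LagWang}). Its self-affine measure is uniform on a set whose horizontal sections over almost every $y\in[0,1]$ are intervals of length $3$. Take $(R_1,B_1)=(2I,\{0,1\}^2)$ and $(R_2,B_2)=(R^2,RB+B)$. Both digit sets are complete residue systems, and both $B_j-B_j$ generate $\Z^2$. For $\omega=12^\infty$, the density of $\mu_\omega$ takes two positive values, so $\mu_\omega$ is not spectral by Lemma \ref{lem:uniform}. Hence the theorem of \cite{LMW1} does not extend literally to $\R^2$.
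\end{example}

Section \ref{sec:pre} contains notation and known facts. In Section \ref{sec:overlap} we prove Theorem \ref{thm:criterion} and an inequality for overlaps. Theorems \ref{thm:line} and \ref{thm:space} are proved in Sections \ref{sec:line} and \ref{sec:space}.

\section{Preliminaries}\label{sec:pre}

We write $\wh\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\D\mu(x)$, $M_B=\wh{\delta}_B$, $\T^d=\R^d/\Z^d$, and $|K|$ for the Lebesgue measure of $K$.

\begin{theorem}[\cite{JP}; see also \cite{LMW1}]\label{thm:JP}
Let $\mu$ be a probability measure, let $\Lambda$ be countable, and put $Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2$. The exponentials with frequencies in $\Lambda$ are orthogonal in $L^2(\mu)$ if and only if $Q_\Lambda\le1$, and $\Lambda$ is a spectrum if and only if $Q_\Lambda\equiv1$.
\end{theorem}

Except in Section \ref{sec:line}, we now allow a Hadamard triple to have any nonsingular integer matrix $R$, and we allow $\#B=1$. The following facts are standard \cite{LabaWang,DHL}. The elements of $B$ are distinct modulo $R\Z^d$, and those of $L$ are distinct modulo $R^T\Z^d$. One may translate $B$ and $L$ by integer vectors, and change the elements of $L$ modulo $R^T\Z^d$. We call $B$ \emph{complete} if it is a complete residue system modulo $R\Z^d$; then any complete residue system modulo $R^T\Z^d$ serves as $L$.

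To treat common spectra, we let the digit sets be random.

\begin{definition}
A Hadamard system is a sequence $(R_n,\BB_n,L_n)_{n\ge1}$, where $\BB_n$ is a finitely supported probability distribution on finite subsets of $\Z^d$, and $(R_n,B,L_n)$ is a Hadamard triple for every $B$ in the support of $\BB_n$ (written $B\in\BB_n$). A selection is a sequence $(B_n)$ of independent digit sets with laws $\BB_n$.
\end{definition}

The measures $\mu$ and $\nu_{>n}$ depend on the selection, and \emph{$\E$ always denotes the average over selections}. A sequence of Hadamard triples is a system with only one selection. For $0\le p<q$, put
$$R_{p,q}=R_q\cdots R_{p+1},\qquad B_{p,q}=\sum_{p<n\le q}R_{n,q}B_n,\qquad L_{p,q}=\sum_{p<n\le q}R_{p,n-1}^TL_n,$$
where $R_{n,n}=I$. Then $(R_{p,q},B_{p,q},L_{p,q})$ is a Hadamard triple. Let $\mu_n=\delta_{R_{0,n}^{-1}B_{0,n}}$, $w_{p,q}=\E|M_{B_{p,q}}|^2$ and $u_n=\E|\wh\nu_{>n}|^2$. By independence,
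\begin{equation}\label{eq:factor}
u_p(\xi)=w_{p,q}(R_{p,q}^{-T}\xi)\,u_q(R_{p,q}^{-T}\xi).
\end{equation}

We need two necessary conditions for spectrality. The first is a form of the uniformity principle of Dutkay and Lai \cite{DL14}.

\begin{lemma}\label{lem:uniform}
Suppose that $\mu(E)>0$, $t\in\R^d$, $c>1$, and $\mu(F+t)\ge c\mu(F)$ for all Borel sets $F\sse E$. Then $\mu$ is not spectral. In particular, a density which takes two different positive values on sets of positive measure does not define a spectral measure.
\end{lemma}

\begin{proof}
If $f$ is a finite linear combination of exponentials from an orthonormal basis, then
$$\int|f|^2\D\mu=\int|f(x-t)|^2\D\mu(x)\ge c\int_E|f|^2\D\mu.$$
Letting $f\to\one_E$ in $L^2(\mu)$ gives a contradiction. For the last assertion, note that some translate of one level set meets the other in positive measure.
\end{proof}

\begin{theorem}[Lev and Matolcsi {\cite[Theorem 1.5]{LM}}]\label{thm:LM}
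Let $W\sse\R^d$ be bounded and measurable, and suppose that the normalized Lebesgue measure on $W$ is spectral. Then there is a positive locally finite measure $\vartheta$ with $\one_W*(\delta_0+\vartheta)=1$ a.e.
\end{theorem}

Finally, we use Titchmarsh's convolution theorem \cite{Titchmarsh} in the following form: two nonzero locally finite signed measures on $\R$ whose supports are both bounded below, or both bounded above, have nonzero convolution.

\section{Integer spectra and overlaps}\label{sec:overlap}

\subsection{Integer spectra}
We first transfer singularity from a tail to its discrete approximations. For $j\in\Z^d$, let $\theta_{p,q}(j)$ be the proportion of $b\in B_{p,q}$ for which
\begin{equation}\label{eq:carry}
j=R_{p,q}k+b-b'\quad\text{for some }b'\in B_{p,q},\ k\in\Z^d\sm\{0\}.
\end{equation}
Given $j$, each of $b$ and $b'$ determines the other, and determines $k$.

\begin{lemma}\label{lem:carry}
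Fix a selection for which $\mu$ exists, and suppose that $\nu_{>p}\perp\nu_{>p}*\delta_k$ for all $k\in\Z^d\sm\{0\}$. Then, for each $j$, we have $\theta_{p,q}(j)\to0$ along any sequence of $q$ with $R_{p,q}^{-1}\to0$.
\end{lemma}

\begin{proof}
Let $\sigma_q$ put mass $1/\#B_{p,q}$ at $(R_{p,q}^{-1}b,R_{p,q}^{-1}b')$ for each pair in \eqref{eq:carry}. Its total mass is $\theta_{p,q}(j)$, and both marginals are dominated by $\delta_{R_{p,q}^{-1}B_{p,q}}$, which tends weakly to $\nu_{>p}$. So $\{\sigma_q\}$ is tight, and both marginals of any weak limit point $\sigma$ are dominated by $\nu_{>p}$. Since $R_{p,q}^{-1}j\to0$, the measure $\sigma$ is carried by $\{(x,y):y-x\in\Z^d\sm\{0\}\}$. The second marginal of its restriction to $\{y-x=k\}$ is dominated by both $\nu_{>p}$ and $\nu_{>p}*\delta_k$. Hence $\sigma=0$.
\end{proof}

\begin{theorem}\label{thm:common}
Let a Hadamard system be given. Suppose that, for almost every selection, $\mu$ exists and condition {\rm(ii)} of Theorem \ref{thm:criterion} holds. Suppose also that there is an infinite set $J\sse\N$ such that $R_{0,q}^{-1}\to0$ along $J$ and $\{\E\nu_{>q}:q\in J\}$ is tight. Then some $\Lambda\sse\Z^d$ is a spectrum of $\mu$ for almost every selection.
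\end{theorem}

\begin{proof}
We may assume that $0\in L_n$ for all $n$. By tightness there is $0<\delta<1/2$ such that $u_q(x)\ge|\E\wh\nu_{>q}(x)|^2\ge1/2$ for $|x|<\delta$ and $q\in J$. Choose a Schwartz function $\varphi\ge0$ with $\varphi(0)>0$, $0\le\wh\varphi\le1$, and $\wh\varphi(x)=0$ for $|x|\ge\delta$. For instance, take $\wh\varphi=\psi*\psi/\|\psi\|_2^2$ with an even bump function $\psi\ge0$. Put $c=\varphi(0)/4\in(0,1)$.

\emph{Step 1. Given $p$, for all large $q\in J$ and all $\xi\in\R^d$ there is $L\sse\Z^d$ such that $(R_{p,q},B_{p,q},L)$ is a Hadamard triple for every selection, and}
\begin{equation}\label{eq:capture}
\sum_{\ell\in L}u_p(\xi+\ell)\ge c .
\end{equation}
Write $R=R_{p,q}$, $B=B_{p,q}$ and $x_\ell=R^{-T}(\xi+\ell)$. Poisson summation for the function $x\mapsto\sum_{b,b'\in B}\varphi(Rx+b-b')$ gives
\begin{align*}
\frac{\#B}{|\det R|}\sum_{\ell\in\Z^d}\wh\varphi(x_\ell)|M_B(x_\ell)|^2
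&=\frac1{\#B}\sum_{k\in\Z^d}\sum_{b,b'\in B}\varphi(Rk+b-b')e^{-2\pi ik\cdot\xi}\\
&\ge\varphi(0)-\sum_{j\in\Z^d}\varphi(j)\theta_{p,q}(j),
\end{align*}
because the terms with $k=0$ are nonnegative. Since $R^{-1}=R_{0,p}R_{0,q}^{-1}$, Lemma \ref{lem:carry} and dominated convergence show that the average of the last sum tends to $0$ along $J$. Let $S=\{\ell\in\Z^d:|x_\ell|<\delta\}$. For all large $q\in J$, independently of $\xi$, we obtain
\begin{equation}\label{eq:average}
\frac{\#B}{|\det R|}\sum_{\ell\in S}w_{p,q}(x_\ell)\ge2c .
\end{equation}
For $t\in\Z^d/R^T\Z^d$, let $S_t=S\cap(L_{p,q}+t+R^T\Z^d)$. Each $\ell\in S$ belongs to exactly $\#B$ of these $|\det R|$ sets. So \eqref{eq:average} yields a $t$ with $\sum_{\ell\in S_t}w_{p,q}(x_\ell)\ge2c$. As $\delta<1/2$, the elements of $S_t$ are distinct modulo $R^T\Z^d$. By changing representatives in $L_{p,q}+t$, we get a set $L\supseteq S_t$. Now \eqref{eq:capture} follows from \eqref{eq:factor}.

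\emph{Step 2.} Call a subset of $\Z^d$ an \emph{$n$-spectrum} if it is a spectrum of $\mu_n$ for every selection. We claim that, given an $n$-spectrum $\Lambda$ and $\xi\in\R^d$, there are $q>n$ and a $q$-spectrum $\Lambda'\supseteq\Lambda$ with
\begin{equation}\label{eq:improve}
1-\E Q_{\Lambda'}(\xi)\le(1-c/2)\big(1-\E Q_\Lambda(\xi)\big),
\end{equation}
where $Q$ is formed with $\mu$.

For $p>n$, the set $\Gamma=\Lambda+R_{0,n}^TL_{n,p}$ is a $p$-spectrum containing $\Lambda$. Thus $\sum_{\gamma\in\Gamma}\E|\wh\mu_p(\xi+\gamma)|^2=1$, and the part of this sum over $\Lambda$ tends to $\E Q_\Lambda(\xi)$ as $p\to\infty$. Fix $p$ with
$$\sum_{\gamma\in\Gamma\sm\Lambda}\E|\wh\mu_p(\xi+\gamma)|^2\ge\tfrac12\big(1-\E Q_\Lambda(\xi)\big),$$
and take $q$ from Step 1. For $\gamma\in\Gamma\sm\Lambda$, let $L^\gamma$ be the set given by Step 1 at the point $R_{0,p}^{-T}(\xi+\gamma)$. For $\gamma\in\Lambda$, let $L^\gamma=L_{p,q}$. Put
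$$\Lambda'=\bigcup_{\gamma\in\Gamma}\big(\gamma+R_{0,p}^TL^\gamma\big)\supseteq\Lambda .$$
The function $\wh\mu_p$ is $R_{0,p}^T\Z^d$-periodic. Summing first over $L^\gamma$ and then over $\Gamma$, we see from Theorem \ref{thm:JP} that $\Lambda'$ is a $q$-spectrum. By \eqref{eq:factor} and \eqref{eq:capture}, the frequencies attached to $\gamma\in\Gamma\sm\Lambda$ contribute at least $c\,\E|\wh\mu_p(\xi+\gamma)|^2$ to $\E Q_{\Lambda'}(\xi)$. This proves \eqref{eq:improve}.

\emph{Step 3.} Start from the $1$-spectrum $L_1$, and apply Step 2 along a sequence of points in which every $\xi\in\Q^d$ occurs infinitely often. Let $\Lambda$ be the union of the resulting increasing sets. Its exponentials are orthogonal in $L^2(\mu)$, so $Q_\Lambda\le1$, while $\E Q_\Lambda=1$ on $\Q^d$. Hence, for almost every selection, $Q_\Lambda=1$ on $\Q^d$. Now $Q_\Lambda(\xi)$ is the squared norm of an orthogonal projection of $e^{-2\pi i\xi\cdot x}$, so it is continuous in $\xi$. Therefore $Q_\Lambda\equiv1$.
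\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Theorem \ref{thm:common} shows that (ii) implies (i). If (ii) fails, there are $n$, $k\ne0$ and a nonzero measure $\sigma$ with $\sigma\le\nu_{>n}$ and $\sigma*\delta_k\le\nu_{>n}$. We may assume that $\sigma$ is carried by a ball $E$ of diameter less than $1$. If $\Z^d$-periodic functions converged to $\one_E$ in $L^2(\nu_{>n})$, they would converge both to $1$ and to $0$ in $L^2(\sigma)$. So (i) fails.
\end{proof}

\subsection{Overlaps}
Consider a Hadamard system with
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\max\{|R_{0,n}^{-1}b|:b\in B\in\BB_n\}<\infty .
\end{equation}
Let $K_n$ be the support of $\nu_{>n}$. It lies in a ball independent of the selection, and $R_nK_{n-1}=B_n+K_n$. For $k\in\Z^d$, put
$$a_n(k)=\E\,\nu_{>n}(K_n-k),\qquad s_n=\sum_{k\in\Z^d}a_n(k)<\infty .$$
We have $a_n(0)=1$. If $s_n=1$ for all $n$, then condition (ii) of Theorem \ref{thm:criterion} holds for almost every selection. We compare consecutive levels by an analogue of the contact matrix of a self-affine tile \cite{GH}:
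$$(P_na)(k)=\E\,\frac1{\#B_n}\sum_{b,b'\in B_n}a(R_nk+b-b').$$
Let $c_n(j)\in[0,1]$ be the average proportion of $b\in B_n$ with $b-j\in B_n+R_n\Z^d$.

\begin{lemma}\label{lem:overlap}
We have $a_{n-1}\le P_na_n$ pointwise, and
$$s_{n-1}\le\sum_k(P_na_n)(k)=\sum_jc_n(j)a_n(j)\le s_n .$$
\end{lemma}

\begin{proof}
Let $b$ be uniform in $B_n$, and let $X$ be independent of $b$ with law $\nu_{>n}$. Then $R_n^{-1}(b+X)$ has law $\nu_{>n-1}$. It lies in $K_{n-1}-k$ exactly when $X\in K_n-(R_nk+b-b')$ for some $b'\in B_n$. The union bound, averaged over selections, gives the first assertion. The identity holds because, given $j$ and $b$, the equation $j=R_nk+b-b'$ has at most one solution $(k,b')$.
\end{proof}

\section{Proof of Theorem \ref{thm:line}}\label{sec:line}

In this section $d=1$, there is only one selection, and \eqref{eq:bounded} holds. Fix $D$ with $K_n\sse[-D,D]$ for all $n$. If $(N,B)$ is $h$-regular, then $\gcd(h,N)=1$, since $B-B$ contains an integer congruent to $1$ modulo $N$.

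The next proof counts preimages, as is done for periodic zero sets in \cite{DHL,LMW1,LLZ}. Here we count the minimum points of trigonometric polynomials formed from the overlaps.

\begin{proposition}\label{prop:nooverlap}
Suppose that there is no $h\ge2$ such that $(N_n,B_n)$ is $h$-regular for all large $n$. Then $s_n=1$ for all $n$, and $\mu$ has a spectrum in $\Z$.
\end{proposition}

\begin{proof}
The $a_n$ vanish outside $[-2D,2D]$, so $s_n$ increases to a finite limit $s$. By Theorem \ref{thm:criterion}, it suffices to exclude $s>1$. Assume that $s>1$.

If $0<|j|\le2D$ and $|N_n|>2D\,\#B_n$, then $j$ has order greater than $\#B_n$ in $\Z/N_n\Z$. So the image of $B_n$ in this group is not invariant under $j$, and $c_n(j)\le1-1/\#B_n$. For such $n$, Lemma \ref{lem:overlap} gives $s_n-1\le\#B_n\,(s_n-s_{n-1})$, which can hold only finitely often. Hence $N_n$ is bounded, and only finitely many different pairs $(N_n,B_n)$ occur.

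Define $g_n(\xi)=\sum_ka_n(k)\cos2\pi k\xi$ on $\T$. Expanding $|M_{B_n}|^2$, we find
$$\sum_k(P_na_n)(k)\cos2\pi k\xi=\sum_{x\in\T:\,N_nx=\xi}\pi_n(x)g_n(x),\qquad\pi_n=\frac{\#B_n}{|N_n|}|M_{B_n}|^2,$$
and $\sum_{N_nx=\xi}\pi_n(x)=1$. By Lemma \ref{lem:overlap},
\begin{equation}\label{eq:almost}
\Big|g_{n-1}(\xi)-\sum_{N_nx=\xi}\pi_n(x)g_n(x)\Big|\le s_n-s_{n-1}.
\end{equation}
Thus $\min g_n-s_n$ is non-increasing, and $\min g_n$ tends to a limit $\alpha$. The $g_n$ have bounded degrees and coefficients. Every limit point $g$ has minimum $\alpha$, mean $1$, and $g(0)=s>1$. So $E(g)=\{\xi\in\T:g(\xi)=\alpha\}$ is nonempty, does not contain $0$, and has at most $4D$ elements. Call $g$ \emph{extremal} if $\#E(g)$ is maximal among all limit points.

We claim that \emph{if $g_{m_i}\to g$ with $m_i\to\infty$ and $g$ extremal, then $E(g)$ generates a finite subgroup of $\T$, of order $h\ge2$ say, and $(N_{m_i+1},B_{m_i+1})$ is $h$-regular for all large $i$.} Indeed, let $(N,B)$ be any pair occurring at infinitely many positions $m_i+1$. Pass to a subsequence of these positions along which $g_{m_i+1}\to g'$. By \eqref{eq:almost}, if $Nx\in E(g)$ and $M_B(x)\ne0$, then $x\in E(g')$. Since $\#E(g')\le\#E(g)$, each $\xi\in E(g)$ has exactly one such preimage $x$, and its weight is $1$. Therefore $\#B=|N|$ and $|M_B(x)|=1$. It follows that $(b-b')x=0$, and hence $(b-b')\xi=0$ in $\T$, for all $b,b'\in B$. This proves the claim.

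Fix such $g$, $m_i$ and $h$. By hypothesis, there is a least $t_i\ge m_i$ for which the pair at position $t_i+1$ is not $h$-regular. For $m_i<n\le t_i$, we have $\pi_n=1$ on $h^{-1}\Z/\Z$. Summing \eqref{eq:almost}, we get
$$|g_{m_i}(N_{m_i,t_i}x)-g_{t_i}(x)|\le s-s_{m_i},\qquad x\in h^{-1}\Z/\Z .$$
Along a subsequence, $N_{m_i,t_i}$ is a fixed unit $v$ modulo $h$, and $g_{t_i}\to g''$. Then $E(g'')$ contains the image of $E(g)$ under the automorphism $v^{-1}$ of $h^{-1}\Z/\Z$, and equals it by maximality. So $g''$ is extremal, and $E(g'')$ generates the same group. By the claim, the pair at position $t_i+1$ is $h$-regular for large $i$, a contradiction.
\end{proof}

For non-spectrality, we show that weak tilings by our tiles are rigid.

\begin{proposition}\label{prop:rigid}
In the situation of Proposition \ref{prop:nooverlap}, suppose that every $B_n$ is complete and contains $0$. Then $\nu_{>n}=\one_{K_n}\D x$ for all $n$. If $\rho$ is a positive locally finite measure with $\one_{K_0}*\rho=1$ a.e.\ and $\rho(\{0\})\ge1$, then $\rho$ is supported in $N_{0,n}^{-1}\Z$ for some $n$.
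\end{proposition}

\begin{proof}
By completeness, $\wh\nu_{>n}$ vanishes on $\Z\sm\{0\}$. So $\nu_{>n}$ projects to Lebesgue measure on $\T$, and has a density $f$ with $\sum_kf(x+k)=1$ a.e. Since $s_n=1$, we have $f=0$ a.e.\ on $K_n+k$ for $k\ne0$. Hence $f=\one_{K_n}$, and $\one_{K_n}*\zeta=1$ a.e., where $\zeta$ is counting measure on $\Z$. The closed set $K_0+\Z$ is therefore all of $\R$, and $K_0$ has interior points by Baire's theorem.

Choose $n$ such that $N_{0,n}K_0=B_{0,n}+K_n$ contains an interval $I=(t-3D,t+3D)$. Let $\kappa$ be counting measure on $B_{0,n}$, and let $\rho'$ be the image of $\rho$ under multiplication by $N_{0,n}$. Since $\one_{K_n}*\kappa=\one_{N_{0,n}K_0}$ a.e., we have $\one_{K_n}*(\kappa*\rho')=1$ a.e. The measures $\kappa*\rho'-\kappa$ and $\zeta-\kappa$ are positive, and their convolutions with $\one_{K_n}$ vanish a.e.\ on $I$. Integrating over $I$, we see that neither has mass in $(t-2D,t+2D)$.

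Thus $\kappa*\rho'-\zeta=\sigma_-+\sigma_+$, where $\sigma_-$ is supported in $(-\infty,t-2D]$ and $\sigma_+$ in $[t+2D,\infty)$. The functions $\one_{K_n}*\sigma_\pm$ have disjoint supports and sum zero, so both vanish. Titchmarsh's theorem gives $\sigma_\pm=0$. As $0\in B_{0,n}$, we conclude that $\rho'\le\kappa*\rho'=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line} and Corollary \ref{cor:line}]
We may assume that $0\in B_n$ for all $n$. If $\#B_n<|N_n|$ infinitely often, then (i) cannot hold, and $\mu$ is spectral by Proposition \ref{prop:nooverlap}.

Otherwise only finitely many different pairs occur. Let $h$ be the greatest common divisor of all digits of the pairs which occur infinitely often. Take any $p\ge1$ such that $(N_n,B_n)$ is $h$-regular for $n>p$, and put $A=B_{0,p}$. We show that
\begin{equation}\label{eq:iff}
\mu\text{ is spectral}\iff A\sse h\Z .
\end{equation}
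The inclusion is the negation of (ii). Moreover, if some $(p',h')$ satisfies (i) and (ii), then $h'\mid h$, and (ii) persists when $p'$ is increased, since $\gcd(h',N_n)=1$ for $n>p'$. So \eqref{eq:iff} implies both the theorem and the corollary.

If $A\sse h\Z$, then $\mu$ is a dilate of the measure generated by the Hadamard triple $(N_{0,p},A/h,hL_{0,p})$ followed by $(N_n,B_n/h,hL_n)$, $n>p$. This measure is spectral by Proposition \ref{prop:nooverlap}.

Conversely, let $\mu$ be spectral. Proposition \ref{prop:rigid} applies to the pairs $(N_n,B_n/h)$, $n>p$. They generate Lebesgue measure on a compact set $K$, which is the support of that measure. A dilate of $\mu$ has density proportional to $\sum_{a\in A}\one_{K+a/h}$. This sum equals $1$ on a set of positive measure near the right end of its support. By Lemma \ref{lem:uniform}, it equals $\one_W$ a.e., where $W=K+A/h$. Take $\vartheta$ from Theorem \ref{thm:LM}, and put $\rho=\sum_{a\in A}\delta_{a/h}*(\delta_0+\vartheta)$. Then $\one_K*\rho=1$ a.e., and $\rho(\{a/h\})\ge1$ for every $a\in A$, including $a=0$. Proposition \ref{prop:rigid} gives $N_{p,n}A/h\sse\Z$ for some $n$. Since $\gcd(h,N_{p,n})=1$, we get $A\sse h\Z$.
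\end{proof}

\begin{proof}[Verification of Example \ref{ex:singular}]
For $n\ge2$, the set $B_n$ is congruent to $\{0,\dots,N_n/2-1\}$ modulo $N_n$, so the triples are Hadamard. Also $K_n\sse[0,3]$ and $|K_{n-1}|\le|K_n|/2$, so $\mu$ is singular.

Let $j\in\{\pm1,\pm2\}$. For all but at most two $b\in B_n$, we can write $j=N_nj'+b-b'$ with $b'\in B_n$ and $j'\in\Z$. Then $j'\in\{\pm1,\pm2\}$, because $3\nmid j$ and $|N_nj'|<3N_n$. Iterating from $n=q$ down to $n=2$, we get $\theta_{1,q}(1)\ge1-\sum_{n\ge2}4/N_n=1/2$. By Lemma \ref{lem:carry}, there is $k\ge1$ such that $\nu=\nu_{>1}$ and $\nu*\delta_k$ are not mutually singular.

Let $\lambda=\sum_{i\in\Z}\nu*\delta_{ik}$, which is invariant under $k\Z$, and write $\nu=f\lambda$ with $f=0$ off $[0,3]$. The set $\{x:f(x)f(x+k)>0\}$ has positive $\lambda$-measure. It is covered by the $k\Z$-translates of
$$E_0=\{x:f(x-k)=0<f(x)f(x+k)\},$$
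so $\lambda(E_0)>0$. A dilate of $\mu$ equals $g\lambda$, where $g(x)=\frac12(f(x)+f(x-k))$, and $g(x+k)>g(x)>0$ on $E_0$. Lemma \ref{lem:uniform} applies with $E=\{x\in E_0:g(x+k)\ge cg(x)\}$ and $c$ close to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:space}}\label{sec:space}

We now let the Hadamard system itself be random. ``Almost surely'' refers to this randomness, while $\E$ remains the average over selections for a given system.

\begin{theorem}\label{thm:stationary}
Let $(R_n,\BB_n,L_n)_{n\ge1}$ be a stationary random Hadamard system in $\R^d$. Suppose that \eqref{eq:sum} holds almost surely and that $R_{0,n}^{-1}\to0$ in probability. Then, almost surely, some $\Lambda\sse\Q^d$ is a spectrum of $\mu$ for almost every selection.
\end{theorem}

Theorem \ref{thm:space}(i) is the case in which every $\BB_n$ is a point mass, and Theorem \ref{thm:space}(ii) is the case of a constant system.

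We argue by induction on $d$, and assume throughout that the theorem holds in all smaller positive dimensions. The plan of splitting the digit sets along a rational subspace comes from Lagarias and Wang \cite{LagWang} and from \cite{DHL}. Those papers find the subspace by a theorem of Cerveau, Conze and Raugi \cite{CCR} about a single matrix. We find it from the overlaps and from irreducible components of a zero set.

\subsection{Consequences of stationarity}
We use four observations.

(a) A monotone stationary sequence of real random variables is almost surely constant in $n$. If it is integer-valued, we may condition on its value, since this preserves stationarity and the hypotheses.

(b) Almost surely there is an infinite set $J$ along which $R_{0,q}^{-1}\to0$ and the sets $K_q$ stay in one ball, for all selections. Indeed, the convergence is almost sure along a deterministic subsequence. The sums \eqref{eq:sum} for the shifted systems are identically distributed, so by Fatou's lemma their lower limit along this subsequence is almost surely finite.

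(c) Let $A_n\in GL_d(\Q)$, $n\ge0$, be jointly stationary with the system. Replace $(R_n,B)$ by $(A_nR_nA_{n-1}^{-1},A_nB)$. Then $\mu$ is replaced by its image under $A_0$, and \eqref{eq:sum} is preserved. Also $A_0R_{0,n}^{-1}A_n^{-1}\to0$ in probability, because the $A_n$ are identically distributed. If $A_n\in GL_d(\Z)$, the sets $A_{n-1}^{-T}L_n$ make the new sequence a Hadamard system.

(d) By (a), $s_n$ is constant, so all the inequalities in Lemma \ref{lem:overlap} are equalities. Hence, if $a_n(j)>0$ and $b\in B\in\BB_n$, then
\begin{equation}\label{eq:lift}
j=R_nk+b-b'\quad\text{for some $b'\in B$ and some $k$ with }a_{n-1}(k)>0 .
\end{equation}
Moreover $(P_na_n)(0)=1$, so $a_n(b-b')=0$ for distinct $b,b'\in B\in\BB_n$. Take independent uniform digits $b_n\in B_n$, and put $X_n=\sum_{i>n}R_{n,i}^{-1}b_i$. For almost every selection and almost all digits, $b_n$ is then the only $b\in B_n$ with $R_nX_{n-1}\in b+K_n$. Therefore $X_0$ determines all the digits.

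\subsection{Splitting along a subspace}
The final computation in the next lemma is the usual one for quasi-product forms \cite{DJ,DL17}.

\begin{lemma}\label{lem:split}
Let $U_n$, $n\ge0$, be rational subspaces of dimension $d'$, where $0<d'<d$, which are jointly stationary with the system and satisfy $R_nU_{n-1}=U_n$. Put $\Gamma_n=U_n\cap\Z^d$. Suppose that $(B-b)\cap U_n$ is a complete residue system for $\Gamma_n/R_n\Gamma_{n-1}$ whenever $b\in B\in\BB_n$. Then the conclusion of Theorem \ref{thm:stationary} holds.
\end{lemma}

\begin{proof}
All choices below are made by fixed rules, so that they preserve stationarity. By (c) with unimodular matrices, we may assume that
$$U_n=\R^{d'}\times\{0\},\qquad R_n=\begin{pmatrix}R_n'&*\\0&R_n''\end{pmatrix}.$$
For $B\in\BB_n$, let $B''$ be its projection to the last $d-d'$ coordinates. For $y\in B''$, choose $b(B,y)\in B$ above $y$, and let $B^y=(B-b(B,y))\cap U_n$. This is a complete digit set for $R_n'$. In particular, $\#B''=\#L_n/|\det R_n'|$ and $M_B(0,\eta)=M_{B''}(\eta)$.

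At least $\#B''$ elements of $L_n$ have first components in one class modulo $(R_n')^T\Z^{d'}$. After translating $L_n$ and changing representatives, these elements have the form $(0,\ell)$ with $\ell$ in a set $L_n''$. Since $R_n^{-T}(0,\ell)=(0,(R_n'')^{-T}\ell)$, they give at least $\#B''$ orthogonal exponentials for $\delta_{(R_n'')^{-1}B''}$. So $(R_n'',B'',L_n'')$ is a Hadamard triple for every $B\in\BB_n$.

We obtain two stationary Hadamard systems. The \emph{base} has matrices $R_n''$ and digit sets $B_n''$. The \emph{fibre} has matrices $R_n'$ and digit sets $B_n^{y_n}$, where $y_n$ is uniform in $B_n''$. Both satisfy the hypotheses of Theorem \ref{thm:stationary}, since their digits are projections or differences of the original digits. Let $\Lambda''$ and $\Lambda'$ be their common spectra, given by induction.

Fix a typical selection $(B_n)$. Given $y=(y_n)$, the second component of $X_0$ is $X''(y)=\sum_n(R''_{0,n})^{-1}y_n$. The conditional law $\mu^y$ of the first component is a translate of the measure generated by $(R_n',B_n^{y_n})$. By Fubini's theorem, $\Lambda'$ is a spectrum of $\mu^y$ for almost every $y$. Writing $\D y$ for the law of $y$, we have
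$$\wh\mu(\xi',\xi'')=\int e^{-2\pi i\xi''\cdot X''(y)}\,\wh{\mu^y}(\xi')\D y .$$
By (d) for the base, $y$ is almost everywhere a Borel function of $X''(y)$. So Parseval's identity for $\Lambda''$ gives
$$\sum_{\lambda'\in\Lambda'}\sum_{\lambda''\in\Lambda''}|\wh\mu(\xi'+\lambda',\xi''+\lambda'')|^2=\int\sum_{\lambda'\in\Lambda'}|\wh{\mu^y}(\xi'+\lambda')|^2\D y=1 .$$
Thus $\Lambda'\times\Lambda''$ is a spectrum of $\mu$.
\end{proof}

\subsection{Complete digit sets}

\begin{proposition}\label{prop:complete}
Theorem \ref{thm:stationary} holds in $\R^d$ if all digit sets are complete.
\end{proposition}

\begin{proof}
\emph{Step 1: the periodic zero set.} By completeness and (b), $\wh\nu_{>n}$ vanishes on $\Z^d\sm\{0\}$. So $\nu_{>n}$ projects to Haar measure on $\T^d$, and $|K_n|\ge1$. From $R_nK_{n-1}=B_n+K_n$ we get $|K_{n-1}|\le|K_n|$. By (a), $v=\E|K_n|$ does not depend on $n$. Hence, for almost every selection, the sets $b+K_n$, $b\in B_n$, are essentially disjoint. The normalized Lebesgue measures on the $K_n$ then satisfy the same recursion as the $\nu_{>n}$. Iterating it, and noting that $R_{n,q}^{-1}K_q$ shrinks to $\{0\}$ by \eqref{eq:sum}, we obtain $\nu_{>n}=|K_n|^{-1}\one_{K_n}\D x$.

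By (a) we may assume that $v<2^r$ for a fixed integer $r\ge0$. We use a second induction on $r$. The case $r=0$ is empty, as $v\ge1$.

Let $G_n(\xi)=\sum_{k\in\Z^d}u_n(\xi+k)$. Then $0\le G_n\le1=G_n(0)$, and Parseval's identity on $\T^d$ gives
$$G_n(\xi)=\E\,|K_n|^{-2}\int_{[0,1)^d}\Big|\sum_{j\in\Z^d\cap(K_n-t)}e^{-2\pi ij\cdot\xi}\Big|^2\D t .$$
So $G_n$ is a finite positive combination of functions $|M_F|^2$ with finite $F\sse\Z^d$. Its zero set $E_n\sse\T^d$ is the common zero set of these $M_F$. Thus $E_n$ is a random variable with countably many possible values, and everything that we construct from it is measurable. By \eqref{eq:factor} and completeness, we have on $\T^d$
\begin{equation}\label{eq:harmonic}
G_p(\xi)=\sum_{R_{p,q}^Tx=\xi}w_{p,q}(x)G_q(x),\qquad\sum_{R_{p,q}^Tx=\xi}w_{p,q}(x)=1 .
\end{equation}
Hence $\min G_n$ is non-increasing, and equals a number $\alpha$ independent of $n$.

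Let $F\sse\Z^d$ be finite. For large $q\in J$, the points $x_k=R_{0,q}^{-T}(\xi+k)$, $k\in F$, are distinct in $\T^d$. Therefore
$$G_0(\xi)-\alpha\ge\sum_{k\in F}w_{0,q}(x_k)\big(u_q(x_k)-\alpha\big)\longrightarrow(1-\alpha)\sum_{k\in F}u_0(\xi+k).$$
It follows that $G_0-\alpha\ge(1-\alpha)G_0$. If $\alpha>0$, this forces $G_0\equiv1$, and $\Z^d$ is a spectrum for almost every selection, as in Step 3 of Theorem \ref{thm:common}. So we may condition on $\alpha=0$, and then all $E_n$ are nonempty.

\emph{Step 2: irreducible components.} Embed $\T^d$ in $(\C^*)^d$ by $x\mapsto z=(e^{2\pi ix_1},\dots,e^{2\pi ix_d})$, and let $Z_n$ be the Zariski closure of $E_n$. Since $E_n$ is defined by Laurent polynomials, $Z_n\cap\T^d=E_n$. The map $R_{p,q}^T$ extends to the finite surjective endomorphism $\phi_{p,q}$ of $(\C^*)^d$ given by $\phi_{p,q}(z)^k=z^{R_{p,q}k}$. It sends irreducible closed sets onto irreducible closed sets of the same dimension, and $\phi_{p,q}^{-1}(\T^d)=\T^d$.

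By \eqref{eq:harmonic}, $E_p\sse\phi_{p,q}(E_q)$, and so $Z_p\sse\phi_{p,q}(Z_q)$. By (a), $\dim Z_n$ is constant. Each top-dimensional component of $Z_p$ is then the image of a top-dimensional component of $Z_q$. By (a) again, the number of such components is constant, so $\phi_{p,q}$ induces a bijection between them. Choose one such component $Y_0$ of $Z_0$ uniformly at random, and let $Y_n$ be the corresponding component of $Z_n$. Given the system, $Y_1$ is again uniform. So $(Y_n)$ is jointly stationary with the system, and we work on this finite extension of the probability space.

Fix $p<q$, write $\phi=\phi_{p,q}$, and let $S_{p,q}=\{s\in\ker\phi:sY_q=Y_q\}$. We claim that, for every selection and all $b,b'\in B=B_{p,q}$,
\begin{equation}\label{eq:character}
s^{b-b'}=1\text{ for all }s\in S_{p,q}\quad\Longrightarrow\quad z^{b-b'}=1\text{ for all }z\in Y_q .
\end{equation}
If $s\in\ker\phi\sm S_{p,q}$, then $sY_q\not\sse Z_q$, since otherwise two top-dimensional components would map onto $Y_p$. So $\{z\in Y_q:sz\in Z_q\}$ is a proper closed subset of $Y_q$. Next, $E_p\cap Y_p$ is Zariski dense in $Y_p$, so its preimage in $Y_q$ is Zariski dense in $Y_q$, by dimension. Hence the points $z\in Y_q$ such that $\phi(z)\in E_p$ and $sz\notin E_q$ for all $s\in\ker\phi\sm S_{p,q}$ are Zariski dense in $Y_q$.

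Such a point $z$ lies in $\T^d$, and \eqref{eq:harmonic} gives $M_B(sz)=0$ for $s\in\ker\phi\sm S_{p,q}$. The group $\ker\phi$ is dual to $\Z^d/R_{p,q}\Z^d$, and $B$ is complete. By Fourier inversion,
$$z^{-b}=\sum_{s\in\ker\phi}M_B(sz)s^b=\sum_{s\in S_{p,q}}M_B(sz)s^b,\qquad b\in B .$$
This proves the conclusion of \eqref{eq:character} on a Zariski dense set, and hence on $Y_q$.

\emph{Step 3: the subspaces.} Let $\Gamma_n$ be the group of $k\in\Z^d$ for which $z^k$ is constant on $Y_n$, and let $U_n$ be its real span. Since $Y_n$ is connected, $\Gamma_n=U_n\cap\Z^d$. For $k\in\Z^d$, we have $k\in\Gamma_{n-1}$ if and only if $R_nk\in\Gamma_n$. Therefore
$$R_nU_{n-1}=U_n,\qquad\Gamma_n\cap R_n\Z^d=R_n\Gamma_{n-1}.$$
We condition on $d'=\dim U_n$.

We first show that $d'>0$. By (b), there is a ball about $0$ on which $u_q>0$ for all $q\in J$, and for large $q\in J$ this ball meets every coset of $\ker\phi_{0,q}$ in $\T^d$. So $E_q$ contains no such coset. As $Y_q$ meets $\T^d$, it follows that $S_{0,q}\ne\ker\phi_{0,q}$. By duality and completeness, there are distinct $b,b'\in B_{0,q}$ satisfying the hypothesis of \eqref{eq:character}. Hence $\Gamma_q\ne\{0\}$.

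Suppose that $d'<d$. Let $b\in B\in\BB_n$ and $k\in\Gamma_n$, and take $b'\in B$ with $b'-b\in k+R_n\Z^d$. Every $s\in S_{n-1,n}$ preserves $Y_n$, so $s^{b'-b}=s^k=1$. By \eqref{eq:character}, $b'-b\in\Gamma_n$, and then $b'-b-k\in R_n\Gamma_{n-1}$. Thus $(B-b)\cap U_n$ is a complete residue system for $\Gamma_n/R_n\Gamma_{n-1}$, and Lemma \ref{lem:split} applies.

Suppose that $d'=d$. Then $Y_n$ is a single point $z_n\in E_n$, and $S_{n-1,n}$ is trivial. The group $\Delta_n=\{k\in\Z^d:z_n^k=1\}$ is proper, because $G_n(0)=1$. It contains $B-B$ for every $B\in\BB_n$, by \eqref{eq:character}, and $\Delta_n\cap R_n\Z^d=R_n\Delta_{n-1}$. Translate each digit set so that it contains $0$. This only translates $\mu$, and it preserves \eqref{eq:sum}. Then each $B\in\BB_n$ is a complete residue system for $\Delta_n/R_n\Delta_{n-1}$, and $R_n$ induces an isomorphism $\Z^d/\Delta_{n-1}\to\Z^d/\Delta_n$. So all $\Delta_n$ have the same rank, and $K_0$ lies in the span of $\Delta_0$. Since $|K_0|\ge1$, this rank is $d$.

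Apply (c) with matrices $A_n$, depending only on $\Delta_n$, such that $A_n\Delta_n=\Z^d$. We get a stationary system with integer matrices and complete digit sets, in which $v$ is replaced by $v/[\Z^d:\Delta_0]<2^{r-1}$. The induction on $r$ finishes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $H_n$ be the group generated by $\{j:a_n(j)>0\}$, let $U_n$ be its real span, and let $\Gamma_n=U_n\cap\Z^d$. Fix $b\in B\in\BB_n$. If $a_n(j)>0$, then by \eqref{eq:lift} translation by $-j$ maps $B+R_nH_{n-1}$ into itself. This set is a finite union of cosets of $R_nH_{n-1}$, so the translation permutes these cosets. Consequently the set is invariant under $H_n$, and
\begin{equation}\label{eq:invariant}
H_n\sse(B-b)+R_nH_{n-1}.
\end{equation}
In particular, $H_n$ has finite image modulo $R_nH_{n-1}$, so $U_n\sse R_nU_{n-1}$. By (a), $d'=\dim U_n$ is constant, and $U_n=R_nU_{n-1}$. We condition on $d'$.

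If $d'=0$, then $s_n=1$ for all $n$, and Theorem \ref{thm:common} applies by (b).

Let $d'>0$, and put $\iota_n=[\Gamma_n:H_n]$. By \eqref{eq:invariant}, the set $(B-b)\cap U_n$ meets every coset of $R_nH_{n-1}$ in $H_n+R_nH_{n-1}$. Its elements are distinct modulo $R_n\Gamma_{n-1}$. Therefore
$$[\Gamma_n:R_n\Gamma_{n-1}]\ge\#\big((B-b)\cap U_n\big)\ge[H_n+R_nH_{n-1}:R_nH_{n-1}]\ge\frac{\iota_{n-1}}{\iota_n}[\Gamma_n:R_n\Gamma_{n-1}].$$
So $\iota_n$ is non-decreasing, and hence constant. Equality holds throughout, and $(B-b)\cap U_n$ is a complete residue system for $\Gamma_n/R_n\Gamma_{n-1}$. The theorem now follows from Lemma \ref{lem:split} if $d'<d$, and from Proposition \ref{prop:complete} if $d'=d$.
\end{proof}

\end{document}
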